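\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\kk}{\Bbbk}
\newcommand{\q}{\mathbf{q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ull}{\underline{\lambda}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\tu}{\mathfrak{t}}
\DeclareMathOperator{\End}{End}
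\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}
\title{The Mirabolic Hecke Algebra with Several Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Rosso proved that the convolution algebra of two flags and one vector over a finite field is a quotient of the cyclotomic Hecke algebra $\HH_n(1,0)$. We extend this theorem to the algebra $\R_{n,m}$ of two flags and any number $m$ of vectors, over any commutative ring in which the order of the field is invertible. We find the kernel of the natural map $\HH_n(1,0)\to\R_{n,m}$; it vanishes exactly when $m\geq n$. We also give a presentation of the whole of $\R_{n,m}$ and decompose it explicitly into matrix algebras over Iwahori--Hecke algebras. Its complex irreducible representations restrict to $\HH_n(1,0)$ with Kostka--Foulkes multiplicities. As an application, we prove that the cellular basis conjectured by Rosso is indeed one, for all values of the parameter.
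\end{abstract}
\maketitle

\section{Introduction}
\subsection{} Fix a prime power $q$. Let $V=\Fq^n$, let $G=\gl(V)$, and let $\F$ be the set of complete flags in $V$. Let $\kk$ be a nonzero commutative ring in which $q$ is invertible. For each $m\geq0$, the $G$-invariant functions $\F\times\F\times V^m\to\kk$ form an algebra $\R_{n,m}$ under the product
\begin{equation}\label{conv}
(f*g)(F,F',v)=\sum_{H\in\F,\ u\in V^m}f(F,H,u)\,g(H,F',v-u).
\end{equation}
With no vectors this is the Iwahori--Hecke algebra $\HH_n$. With one vector it is the mirabolic Hecke algebra, introduced by Solomon \cite{So} and studied by Siegel \cite{Si} and, as an $\HH_n$-bimodule, by Travkin \cite{T}. The main theorem of Rosso \cite[Theorem 4.12]{Ro} identifies its generic form over $\CC(\q)$ with the quotient of the Ariki--Koike algebra $\HH_n(1,0)$ by a single relation.

For $m\leq1$ the orbits are indexed by a set independent of $q$. This fails from $m=2$ on, where the orbits come in families. For instance, $\R_{2,2}$ has rank $q^2+7q+8$. Our purpose is to show that $\R_{n,m}$, and its relation with $\HH_n(1,0)$, can nevertheless be described completely.

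\subsection{} The case $m=1$, which parallels that of the $q$-rook algebra \cite{HR,Pa}, has recently been developed further. Wan \cite{W} found a new presentation and a basis over commutative rings. Chen, Liu, Wan and Yu \cite{CLWY} proved that the algebra is cellular, and that over a field it is isomorphic to $\bigoplus_k\Mat_{\binom nk}(\HH_k)$. They construct their own cellular bases, and leave the relation with the elements of \cite[Conjecture 7.5]{Ro} as a question for a forthcoming paper.

Fan, Liu, Ma and Zhang \cite{FLMZ} obtained the same matrix decomposition by iterated Fourier transforms. Theirs is the closest earlier work to our Section \ref{reps}, which extends that method to several vectors. All of these results concern one vector.

\subsection{} There is a homomorphism $\varphi:\HH_n(1,0)\to\R_{n,m}$ that sends the cyclotomic generator to the average over all $m$-tuples of vectors in the first line of the flag. We prove (Theorem \ref{main}) that $\varphi$ is injective for $m\geq n$, and that for $m<n$ its kernel is generated by
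$$y_{m+1}=\Big(\sum_{w\in S_{m+1}}T_w\Big)(1-L_1)\cdots(1-L_{m+1}),$$
where the $L_i$ are the Jucys--Murphy elements. For $m=1$ the map is onto and $y_2=0$ is Rosso's relation.

For $m\geq2$ the map is not onto. We show that $\R_{n,m}$ is generated by $\HH_n$ and one idempotent for each subspace of $\Fq^m$ of dimension at most one, and we give defining relations (Theorem \ref{pres}). We then construct an explicit isomorphism (Theorem \ref{matrix})
$$\R_{n,m}\simeq\bigoplus_{\Fq^m\supseteq U_1\supseteq U_2\supseteq\cdots}\Mat_{\binom nk d_\mu(q)}(\HH_k).$$
Here $\mu_j=\dim U_j$, $k=n-|\mu|\geq0$, and $d_\mu$ is the polynomial defined in \eqref{dmu}. This contains the decomposition of \cite{CLWY,FLMZ} as the case $m=1$.

Section \ref{cyclo} collects the facts we need about Hecke algebras. The presentation is proved in Section \ref{mir} and the decomposition in Section \ref{reps}. In Section \ref{quot} we determine $\ker\varphi$ and restrict irreducible representations along $\varphi$. Section \ref{cell} treats cellular bases, and proves Conjectures 7.5 and 7.6 of \cite{Ro} together with their analogues for all $m$.

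\section{The Cyclotomic Hecke Algebra}\label{cyclo}
In this section $q$ may be any invertible element of a commutative ring $\kk$.
\begin{defn} The algebra $\HH_n$ has generators $T_1,\ldots,T_{n-1}$ and relations
\begin{equation}\label{hecke}
T_i^2=(q-1)T_i+q,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\quad T_iT_j=T_jT_i\ \ (|i-j|\geq2).
\end{equation}
We put $\HH_0=\kk$. The algebra $\HH_n(1,0)$ has one more generator $X$, with
$$X^2=X,\qquad XT_1XT_1=T_1XT_1X,\qquad XT_i=T_iX\ \ (i\geq2).$$
We write $^\star$ for the anti-involution fixing the generators.
\end{defn}
The elements $L_i=q^{1-i}T_{i-1}\cdots T_1XT_1\cdots T_{i-1}$ commute with each other, and $T_i$ commutes with every polynomial in them that is symmetric in $L_i,L_{i+1}$ (see \cite{AK,DJM}). Put $u_k=L_1\cdots L_k$. For a composition $\alpha$, let $x_\alpha$ be the sum of the $T_w$ over the Young subgroup $S_\alpha$.
\begin{defn} For $m<n$, let $I_n^m$ be the two-sided ideal of $\HH_n(1,0)$ generated by $y_{m+1}=x_{(m+1)}\prod_{i=1}^{m+1}(1-L_i)$. For $m\geq n$ let $I_n^m=0$.
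\end{defn}
\begin{exa}\label{ytwo} From $(1+T_1)L_2=T_1XT_1+XT_1$ we get
$$y_2=1+T_1-X-T_1X-XT_1+XT_1X-T_1XT_1+T_1XT_1X.$$
This is the relation in \cite[Lemma 4.13]{Ro}.
\end{exa}

\subsection{Murphy bases} Let $\ull=(\lambda,\nu)$ be a bipartition of $n$. Let $\tu^{\ull}$ be the bitableau filled with $1,\ldots,n$ along the rows of $\lambda$ and then along those of $\nu$. For a standard bitableau $\st$ of shape $\ull$, define $d(\st)\in S_n$ by $\st=d(\st)\tu^{\ull}$. We compose permutations from right to left, opposite to \cite{DJM}. Let $x_{\ull}$ be attached to the concatenation of $\lambda$ and $\nu$, and set
$$C^{\ull}_{\st,\tu}=T_{d(\st)}\,x_{\ull}\,u_{|\lambda|}\,T_{d(\tu)}^\star .$$
We write $(\lambda,\nu)\trianglelefteq(\lambda',\nu')$ if, for all $j\geq0$,
$$\textstyle\sum_{i\leq j}\lambda_i\leq\sum_{i\leq j}\lambda'_i\qquad\text{and}\qquad|\lambda|+\sum_{i\leq j}\nu_i\leq|\lambda'|+\sum_{i\leq j}\nu'_i.$$
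\begin{thm}[{\cite[Theorem 3.26]{DJM}}]\label{djm} The $C^{\ull}_{\st,\tu}$ form a cellular basis of $\HH_n(1,0)$ in the sense of \cite{GL}. That is, they form a basis, $(C^{\ull}_{\st,\tu})^\star=C^{\ull}_{\tu,\st}$, and for every $h$ we have
$$hC^{\ull}_{\st,\tu}\equiv\sum_{\st'}c_h(\st',\st)\,C^{\ull}_{\st',\tu}$$
modulo basis elements of strictly more dominant shape, with coefficients independent of $\tu$.
\end{thm}
Similarly, the elements $T_{d(\st)}x_\lambda T_{d(\tu)}^\star$, for standard tableaux $\st,\tu$ of shape $\lambda\vdash k$, form a cellular basis of $\HH_k$, the \emph{Murphy basis} \cite{Mu}.

Let $J_k$ be the span of the $C^{(\lambda,\nu)}_{\st,\tu}$ with $|\lambda|\geq k$. By Theorem \ref{djm} it is a two-sided ideal. It contains $u_k$, which is a basis element of shape $(1^k,1^{n-k})$.

\subsection{Seminormal representations}\label{semi} Suppose that $\kk$ is a field and $[n]_q!\neq0$. Then $\HH_n(1,0)$ is semisimple \cite{Ar}. Its irreducible modules $M^{(\lambda,\nu)}$ have bases indexed by standard bitableaux. In these bases $L_i$ is diagonal, with nonzero eigenvalue exactly when $i$ lies in the first tableau. Thus $u_kM^{(\lambda,\nu)}\neq0$ exactly when $|\lambda|\geq k$. For $|\lambda|=k$, this subspace is the $\HH_k\otimes\HH_{n-k}$-module $V^\lambda\boxtimes V^\nu$, where $V^\lambda$ is the irreducible module of shape $\lambda$. See \cite{AK} or \cite[Sections 4.1 and 6]{Ro}.

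\section{The Mirabolic Hecke Algebra with $m$ Vectors}\label{mir}
From now on $q$ is a prime power, unless we say otherwise. Fix a nontrivial character $\psi:\Fq\to\CC^\times$. Let $\kk_0=\ZZ[1/q]$, and let $\kk_1\subset\CC$ be obtained by adjoining the values of $\psi$. It is a free $\kk_0$-module.

\subsection{Fourier transform} For an $m$-dimensional space $E$, let $\R_n(E)$ be the algebra of $G$-invariant functions $\F\times\F\times\Hom(V,E)\to\kk$ with the product
$$(fg)(F,F',\xi)=\sum_{H\in\F}f(F,H,\xi)\,g(H,F',\xi).$$
By invariance, $V$ may be replaced here by any $n$-dimensional space. Choosing a basis of $E$, we identify $V^m$ with $\Hom(E,V)$.
\begin{prop} There is an algebra isomorphism $\R_{n,m}\simeq\R_n(E)$.
\end{prop}
\begin{proof} Over $\CC$, the transform $\hat f(F,F',\xi)=\sum_v\psi(\tr\xi v)f(F,F',v)$ is such an isomorphism (for $m=1$ this is \cite[Proposition 2.1.1]{FLMZ}). Invariant functions are unchanged by rescaling the third argument, and $\sum_{\kappa\in\Fq^\times}\psi(\kappa t)$ is an integer for all $t$. So the transform and its inverse preserve $\kk_0$-valued functions. Now extend scalars from $\kk_0$ to $\kk$.
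\end{proof}
We identify the two algebras. In $\R_n(E)$, the element $T_w$ is the characteristic function of the triples whose flags are in relative position $w$. In particular, $T_i$ corresponds to flags differing exactly in their $i$-th term. Exchanging the flags is an anti-involution, again written $^\star$.
\begin{defn} For a subspace $U\subseteq E$ and $1\leq i\leq n$, let $e^{(i)}_U$ be the characteristic function of $\{F=F',\ \xi(F_i)=U\}$. Let $\Omega$ be the set of subspaces of $E$ of dimension at most one. For $a,b\in\Omega$ put
$$e_a=e^{(1)}_a,\qquad t_{ab}=e_aT_1e_b.$$
\end{defn}
In the model \eqref{conv}, $e_0$ is $q^{-m}$ times the characteristic function of $\{F=F',\ v\in(F_1)^m\}$. For $m=1$ it is the idempotent $e$ of \cite{Ro}.

On the support of $T_i$ we have $F_{i+1}=F_i+F'_i$. Therefore
\begin{equation}\label{rec}
e^{(i+1)}_UT_i=\sum_{Y+Z=U}e^{(i)}_YT_ie^{(i)}_Z.
\end{equation}
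There is also a unital homomorphism $\R_{n-1}(E)\to\R_n(E)$ preserving the elements $T_i$ and $e^{(i)}_U$. The image of $f$ vanishes unless $F_{n-1}=F'_{n-1}$, and in that case it is the value of $f$ on the triple restricted to $F_{n-1}$.

\subsection{Generators and relations} For distinct $a=\seq u$ and $c=\seq v$ in $\Omega$, and any $b\in\Omega$, let $\gamma^b_{ac}$ be the number of $\kappa\in\Fq^\times$ with $\seq{u+\kappa v}=b$. Explicitly,
$$\gamma^b_{ac}=\begin{cases}q-1&\text{if one of $a,c$ is zero and }b=a+c,\\ 1&\text{if $a,b,c$ are three distinct lines in a plane,}\\ 0&\text{otherwise.}\end{cases}$$
\begin{thm}\label{pres} For $n\geq1$, the algebra $\R_{n,m}$ has the presentation with generators $T_1,\ldots,T_{n-1}$ and $e_a$ $(a\in\Omega)$, and with relations \eqref{hecke} and
\begin{align}
e_ae_b=\delta_{ab}e_a,\quad\textstyle\sum_ae_a&=1,\quad e_aT_i=T_ie_a&&(i\geq2),\label{r1}\\
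t_{ab}t_{bc}&=\gamma^b_{ac}\,t_{ac}&&(a\neq c),\label{r2}\\
t_{aa}^2+t_{aa}&=(q-1)\,t_{a0}t_{0a}&&(a\neq0).\label{r3}
\end{align}
Here $t_{ab}=e_aT_1e_b$, and \eqref{r2}, \eqref{r3} are omitted if $n=1$.
\end{thm}
\begin{proof} We first check the relations in $\R_n(E)$; only the last two need an argument. The function $t_{ab}t_{bc}$ vanishes unless $\xi(F_1)=a$, $\xi(F'_1)=c$ and $F_i=F'_i$ for $i\geq2$. In that case it counts the lines of $F_2$, other than $F_1$ and $F'_1$, with image $b$. If $a\neq c$ then $F_1\neq F'_1$, and we obtain \eqref{r2}.

Each term of \eqref{r3} vanishes unless, in addition, $\xi(F_2)=a$. Then one line of $F_2$ has image $0$ and the other $q$ have image $a$. The left side is $(q-1)+0$ if $F=F'$ and $(q-2)+1$ otherwise, and the right side is $q-1$.

Let $\PP_n(E)$ be the algebra defined by the presentation, and $\pi:\PP_n(E)\to\R_n(E)$ the resulting map. It is clearly bijective for $n=1$.

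\begin{lem}\label{two} The map $\pi$ is bijective for $n=2$. Hence every identity between $T_1$ and the $e_a$ that holds in $\R_2(E)$ holds in $\PP_n(E)$ for all $n\geq2$.
\end{lem}
\begin{proof}[Proof of Lemma] The algebra $\PP_2(E)$ is spanned by the $e_a$ and the products $t_{ab}t_{bc}\cdots$. The quadratic relation gives
\begin{equation}\label{quad}
\textstyle\sum_bt_{ab}t_{ba}=(q-1)t_{aa}+qe_a.
\end{equation}
A product $t_{ab}t_{bc}t_{cd}$ can be shortened by \eqref{r2} unless $c=a$ and $d=b$. In that case we replace $t_{ba}t_{ab}$ by $(q-1)t_{bb}+qe_b-\sum_{c'\neq a}t_{bc'}t_{c'b}$, after which \eqref{r2} applies. So the elements $e_a$, $t_{ab}$ and $t_{ab}t_{ba}$ span.

The products $t_{ab}t_{ba}$ with $b\subseteq a$ are redundant. For $a=0$ this follows from \eqref{quad}. For $a\neq0$, equations \eqref{quad} and \eqref{r3} form a linear system for $t_{aa}^2$ and $t_{a0}t_{0a}$ with determinant $-q$.

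If $a,b,c$ are distinct lines in a plane, then $t_{ab}t_{ba}=t_{ac}t_{cb}t_{ba}=t_{ac}t_{ca}$. So for $b\not\subseteq a$ the product $t_{ab}t_{ba}$ depends only on $a$ and $U=a+b$. We call it $f_{a,U}$.

The orbits with $F\neq F'$ have characteristic functions $t_{ab}$. Those with $F=F'$ have characteristic functions $e_ae^{(2)}_U$, where $a\subseteq U$ and $\dim U/a\leq1$. Modulo the span of the former, $\pi(f_{a,U})$ is $qe_ae^{(2)}_U$ if $a=0$ and $e_ae^{(2)}_U$ otherwise. Also $e_a=\sum_Ue_ae^{(2)}_U$. Thus $\pi$ takes the spanning family $(e_a,t_{ab},f_{a,U})$ to a basis.
\end{proof}

In $\PP_n(E)$ put $e^{(1)}_U=e_U$ for $U\in\Omega$ and $e^{(1)}_U=0$ otherwise. Since $T_i$ is invertible, we may use \eqref{rec} to define $e^{(i)}_U\in\PP_n(E)$ for all $i\leq n$. The map $\pi$ sends these elements to the functions of the same name. Let $D_i$ be the span of the $e^{(i)}_U$. Products of submodules below denote spans of products.

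\begin{lem}\label{local} The following hold in $\PP_n(E)$.
\begin{itemize}
\item[(i)] The $e^{(i)}_U$ commute with each other, and for fixed $i$ they are orthogonal idempotents with sum $1$. Moreover $e^{(i)}_Ye^{(i+1)}_U=0$ unless $Y\subseteq U$ and $\dim U/Y\leq1$.
\item[(ii)] $T_j$ commutes with $e^{(i)}_U$ for $j\neq i$.
\item[(iii)] $T_iD_iT_i\subseteq D_1\cdots D_{i+1}+D_1\cdots D_iT_iD_i$.
\end{itemize}
\end{lem}
\begin{proof}[Proof of Lemma] The assertions involving only $T_1$, $D_1$ and $D_2$ follow from Lemma \ref{two} and the list of orbits in its proof. We use induction on $n\geq3$, for all $E$ at once.

Fix $a\in\Omega$. Composing $\xi$ with $E\to E/a$ gives a homomorphism $\R_2(E/a)\to\R_2(E)$. By Lemma \ref{two}, there is therefore a homomorphism
$$\epsilon:\PP_{n-1}(E/a)\to\PP_n(E),\qquad T_i\mapsto T_i,\qquad e_{U/a}\mapsto\sum_{b\in\Omega,\ a+b=U}e_b.$$
Let $g=T_1\cdots T_{n-1}$. Then $gT_ig^{-1}=T_{i+1}$ for $i\leq n-2$, and $ge_bg^{-1}=T_1e_bT_1^{-1}$. By \eqref{rec},
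$$e_a\,g\,\epsilon(e_{U/a})\,g^{-1}=e_ae^{(2)}_U.$$
Since $e_a$ commutes with $e^{(2)}_U$ and with $T_{i+1}$, the image of $g\epsilon(\cdot)g^{-1}$ lies in the subalgebra $\{h\mid e_ah=e_ahe_a\}$. On this subalgebra $h\mapsto e_ah$ is multiplicative. So $\sigma_a(h)=e_ag\epsilon(h)g^{-1}$ is multiplicative, with $\sigma_a(1)=e_a$ and $\sigma_a(T_i)=e_aT_{i+1}$.

Induction on $i\geq2$, using \eqref{rec}, now shows that $e^{(i)}_U$ commutes with $e_a$ and that
$$e_ae^{(i)}_U=\begin{cases}\sigma_a\big(e^{(i-1)}_{U/a}\big)&\text{if }a\subseteq U,\\ 0&\text{otherwise.}\end{cases}$$
Apply $\sigma_a$ to the assertions for $\PP_{n-1}(E/a)$ and sum over $a$. This proves (i), (iii), and the cases $j\geq2$ of (ii).

It remains to show that $T_1$ commutes with $e^{(i)}_U$ for $i\geq3$. By \eqref{rec} it is enough to treat $i=3$. With $\tau=T_2T_1T_2$ we have
$$e^{(3)}_U\tau=\sum_{Y+Z=U}e^{(2)}_YT_2e^{(2)}_ZT_1T_2=\sum_{Y+a+b=U}e^{(2)}_Ye_a\tau e_b=\sum_{Y+b=U}e^{(2)}_Y\tau e_b,$$
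where the last step uses $e^{(2)}_Ye_a=0$ for $a\not\subseteq Y$. Now $T_1$ commutes with $e^{(2)}_Y$, $T_1\tau=\tau T_2$, and $T_2$ commutes with $e_b$. Hence $T_1e^{(3)}_U\tau=e^{(3)}_U\tau T_2=e^{(3)}_UT_1\tau$, and we cancel $\tau$.
\end{proof}

We finish the proof of the theorem by induction on $n\geq 2$. Let $\PP'$ be the image of $\PP_{n-1}(E)$ in $\PP_n(E)$. Put $\beta_j=T_{n-1}\cdots T_j$, with $\beta_n=1$, and $\MM_j=\PP'\beta_jD_j$ for $1\leq j\leq n$. We claim that $\sum_j\MM_j$ is a right ideal. By Lemma \ref{local} we have the following.
\begin{itemize}
\item $\MM_je_a\subseteq\MM_j$, since $e_a\in D_1$, and for $j>1$ it commutes with $\beta_jD_j$.
\item $\MM_jT_i\subseteq\MM_j$ for $i<j-1$ by commutation, and for $i>j$ because $\beta_jT_i=T_{i-1}\beta_j$.
\item $\MM_jT_{j-1}\subseteq\MM_{j-1}$, since $D_jT_{j-1}\subseteq D_{j-1}T_{j-1}D_{j-1}$ by \eqref{rec}, and $D_{j-1}\subseteq\PP'$ commutes with $\beta_j$.
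\item $\MM_jT_j\subseteq\MM_{j+1}+\MM_j$ by (iii), since $D_1\cdots D_j\subseteq\PP'$ commutes with $\beta_{j+1}$.
\end{itemize}
As $1\in\MM_n$, it follows that $\PP_n(E)=\sum_j\MM_j$.

By induction, $\PP_{n-1}(E)$ has a basis $[O]$ indexed by the orbits $O$ in dimension $n-1$. If $O$ contains $(F,H,\xi)$, put $Y_i(O)=\xi(H_i)$. For $j\geq2$ we have $[O]=[O]e^{(j-1)}_{Y_{j-1}(O)}$, and this idempotent commutes with $\beta_j$. So by (i), $\PP_n(E)$ is spanned by
\begin{equation}\label{span}
[O]\,\beta_j\,e^{(j)}_U,\qquad Y_{j-1}(O)\subseteq U,\quad\dim U/Y_{j-1}(O)\leq1.
\end{equation}

The function $\pi(\beta_j)$ is the characteristic function of the pairs $(H,F')$ such that, for some $v\notin H_{n-1}$,
\begin{equation}\label{beta}
F'_i=H_i\ \ (i<j),\qquad F'_i=H_{i-1}\oplus\seq v\ \ (i\geq j).
\end{equation}
Hence $\pi$ sends \eqref{span} to the characteristic function of the set of $(F,F',\xi)$ with three properties: $j$ is the least index with $F'_j\not\subseteq F_{n-1}$; the triple induced on $F_{n-1}$ lies in $O$; and $\xi(F'_j)=U$. These sets partition the set of all triples.

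Each of them is exactly one orbit. Indeed, fix $u$ with $U=Y_{j-1}(O)+\seq u$. For any triple in the set there is $v\in F'_j\setminus F'_{j-1}$ with $\xi(v)=u$. The triple is then recovered from the induced one by $V=F_{n-1}\oplus\seq v$, $\xi(v)=u$ and \eqref{beta}, and these formulas also show that the set is nonempty. So $\pi$ takes the spanning family \eqref{span} to a basis.
\end{proof}

\begin{cor}\label{phi} There is a homomorphism $\varphi:\HH_n(1,0)\to\R_{n,m}$ with $T_i\mapsto T_i$ and $X\mapsto e_0$. It is surjective if and only if $m\leq1$.
\end{cor}
\begin{proof} We have $\gamma^0_{0c}=\gamma^0_{c0}=0$ for $c\neq0$, so \eqref{r2} gives $e_0T_1e_0T_1=t_{00}^2=T_1e_0T_1e_0$. If $m\leq1$, every $e_a$ is $e_0$ or $1-e_0$. If $m\geq2$, the image of $\varphi$ is fixed by $\gl(E)$, while $e_a$ is not fixed when $a$ is a line.
\end{proof}

\section{Representation Theory of $\R_{n,m}$}\label{reps}
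\subsection{Towers and paths}
\begin{defn} A \emph{tower} is a sequence $\UU=(U_1\supseteq U_2\supseteq\cdots)$ of subspaces of $E$, almost all zero. Its \emph{shape} is the partition $\mu$ with $\mu_j=\dim U_j$, and $|\UU|=|\mu|$. Towers are ordered by termwise inclusion.

Let $k=n-|\UU|\geq0$. A \emph{path} to $\UU$ is a chain of towers $P=(0=P^0\subseteq\cdots\subseteq P^n=\UU)$ with $|P^i|-|P^{i-1}|\leq1$. Its \emph{word} is $r_1\cdots r_n$, where $r_i=j$ if $P^i_j\neq P^{i-1}_j$, and $r_i=\infty$ if $P^i=P^{i-1}$.
\end{defn}
The shapes of towers are the partitions with $\mu_1\leq m$. There are $\binom nkd_\mu(q)$ paths to $\UU$, where
\begin{equation}\label{dmu}
d_\emptyset(q)=1,\qquad d_\mu(q)=\sum_{j:\ \mu_j>\mu_{j+1}}[\mu_j-\mu_{j+1}]_q\;d_{(\mu_1,\ldots,\mu_j-1,\ldots)}(q)
\end{equation}
and $[l]_q=1+q+\cdots+q^{l-1}$. This is because a tower is shrunk by replacing some $U_j$ with a hyperplane of it containing $U_{j+1}$.

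If $r_i\neq r_{i+1}$, let $s_iP$ be obtained by performing steps $i$ and $i+1$ in the opposite order. This is a path unless
$$r_i=j,\qquad r_{i+1}=j+1,\qquad P^{i+1}_{j+1}\not\subseteq P^{i-1}_j$$
for some finite $j$. In that case we say that $P$ is \emph{blocked} at $i$. If $r_i=r_{i+1}<\infty$, there are $q$ paths $Q$ that differ from $P$ exactly in the term $P^i$; we write $Q\sim_iP$.

\subsection{$\R_{n,m}$ as a sum of matrix algebras} Let $M_\UU$ be the free right $\HH_k$-module with basis $v_P$ indexed by the paths to $\UU$.
\begin{thm}\label{matrix} There is an algebra isomorphism
$$\rho=(\rho_\UU):\R_{n,m}\longrightarrow\bigoplus_{|\UU|\leq n}\End_{\HH_k}(M_\UU)=\bigoplus_{|\UU|\leq n}\Mat_{\binom nkd_\mu(q)}(\HH_k).$$
The element $e^{(i)}_U$ acts as the projection onto the span of the $v_P$ with $P^i_1=U$, and
\begin{equation}\label{action}
T_iv_P=\begin{cases}
v_PT_l&\text{if }r_i=r_{i+1}=\infty,\\
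\sum_{Q\sim_iP}v_Q&\text{if }r_i=r_{i+1}<\infty,\\
v_{s_iP}&\text{if }r_i>r_{i+1},\\
(q-1)v_P+qv_{s_iP}&\text{if $r_i<r_{i+1}$ and $P$ is not blocked at $i$},\\
-v_P&\text{if $P$ is blocked at $i$},
\end{cases}
\end{equation}
where $l$ is the number of letters $\infty$ among $r_1,\ldots,r_i$.
\end{thm}
\begin{proof} We first take $\kk=\kk_1$. Write $G_\xi$ for the stabilizer of $\xi$, and $\kk(\F)$ for the module of functions on $\F$. The action $(f\phi)(F)=\sum_{F'}f(F,F',\xi)\phi(F')$ gives
\begin{equation}\label{ends}
\R_n(E)\simeq\bigoplus_\xi\End_{G_\xi}(\kk(\F)).
\end{equation}
The sum has one term for each $G$-orbit on $\Hom(V,E)$, that is, for each possible image of $\xi$.

Given $\UU$, put $V_j=U_j$ for finite $j$ and $V_\infty=\Fq^k$, and form the external direct sum $V_\UU=V_1\oplus V_2\oplus\cdots\oplus V_\infty$. Let $\xi_\UU$ be the projection onto $V_1\subseteq E$. Let $\theta$ be the nilpotent endomorphism of $V_\UU$ given by the inclusions $V_{j+1}\to V_j$, and by zero on $V_1$ and $V_\infty$. Define
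$$N_\UU=\{g\mid(g-1)V_j\subseteq V_{>j}\text{ for all }j\leq\infty\},\qquad\chi(g)=\psi\big(\tr\theta(g-1)\big).$$
Then $\chi$ is a character of $N_\UU$, since it depends only on the blocks $V_j\to V_{j+1}$, which add under multiplication. The groups $N_\UU$ and $\gl(V_\infty)$ fix $\xi_\UU$, and the latter normalizes $(N_\UU,\chi)$. For a $G_{\xi_\UU}$-module $M$, let $\Wh_\UU M$ be the submodule on which $N_\UU$ acts by $\chi^{-1}$.

Characters of this kind go back to Kawanaka \cite{Ka}. The next lemma is the standard iteration of the little group method, as in \cite{BZ,Z,FLMZ}.

\begin{lem}\label{little} Let $\xi:V\to E$ have image $U$, and let $M$ be a $\kk_1G_\xi$-module. For the towers $\UU$ with $U_1=U$ and $|\UU|\leq n$, there are identifications $(V,\xi)\simeq(V_\UU,\xi_\UU)$ such that restriction gives
$$\End_{G_\xi}(M)\simeq\bigoplus_\UU\End_{\gl(V_\infty)}(\Wh_\UU M).$$
\end{lem}
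\begin{proof}[Proof of Lemma] We use induction on $\dim V$. There is nothing to prove if $U=0$. Otherwise write $V=U\oplus V'$ with $V'=\ker\xi$. Then $G_\xi=\gl(V')\ltimes A$, where $A=1+\Hom(U,V')$.

Since $\kk_1$ contains $1/q$ and the values of $\psi$, we have $M=\bigoplus_{\xi'}M_{\xi'}$. Here $\xi'\in\Hom(V',U)$, and $1+h\in A$ acts on $M_{\xi'}$ by $\psi(-\tr\xi'h)$. The group $\gl(V')$ permutes the summands. So a $G_\xi$-endomorphism of $M$ amounts to a $G_{\xi'}$-endomorphism of $M_{\xi'}$ for one $\xi'$ in each orbit. The orbits are classified by the image $U_2\subseteq U$ of $\xi'$.

Apply the induction hypothesis to $(V',\xi')$. For $\UU'=(U_2,U_3,\ldots)$ and $\UU=(U,U_2,U_3,\ldots)$ we have $N_\UU=N_{\UU'}\ltimes A$ and $\Wh_{\UU'}M_{\xi'}=\Wh_\UU M$. The lemma follows.
\end{proof}

We now compute $\Wh_\UU\kk(\F)$, which consists of the functions with $\phi(gF)=\chi(g)\phi(F)$ for $g\in N_\UU$. Call a flag \emph{graded} if $F_i=\seq{b_1,\ldots,b_i}$ for a basis with each $b_i$ in some summand $V_{r_i}$.

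Every $N_\UU$-orbit contains exactly one graded flag. To find it, take a basis adapted both to $F$ and to the filtration $V_{\geq j}$. The map sending each basis vector to its leading component lies in $N_\UU$ and makes $F$ graded. Uniqueness holds because $N_\UU$ acts trivially on the associated graded space.

For a graded flag $F$, the character $\chi$ is trivial on the stabilizer of $F$ if and only if $\theta$ preserves $F$. Indeed, if $\theta$ and $g\in N_\UU$ preserve $F$, then $\theta(g-1)$ is strictly triangular. If $\theta$ does not preserve $F$, then some $b_{i'}$ with $i'>i$ occurs in $\theta b_i$. The transvections $b_{i'}\mapsto b_{i'}+\kappa b_i$ then lie in $N_\UU$ and fix $F$, and $\chi$ is nontrivial on them.

So $\phi$ vanishes on the graded flags that are not $\theta$-stable, and its values on the stable ones are arbitrary. A $\theta$-stable graded flag is the same as a path $P$, given by $P^i_j=F_i\cap V_j$, together with a complete flag in $V_\infty$. Thus $\Wh_\UU\kk(\F)$ is a direct sum, indexed by paths, of copies of the module of functions on flags in $V_\infty$. Its endomorphism algebra is $\End_{\HH_k}(M_\UU)$. With \eqref{ends} and Lemma \ref{little}, this gives $\rho$ over $\kk_1$.

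The formula for $e^{(i)}_U$ holds because $\xi_\UU(F_i)=P^i_1$. If $r_i=r_{i+1}$, all flags differing from $F$ only in the $i$-th term are graded and stable. This gives the first two lines of \eqref{action}.

Suppose that $F$ is stable and $r_i<r_{i+1}$. Let $F^-$ be obtained by exchanging $b_i$ and $b_{i+1}$; every stable graded flag with $r_i>r_{i+1}$ arises in this way. The flags agreeing with $F$ outside the $i$-th term are $F^-$ and the $g_\kappa F$ for $\kappa\in\Fq$, where $g_\kappa\in N_\UU$ is the transvection $b_i\mapsto b_i+\kappa b_{i+1}$. We have $\chi(g_\kappa)=\psi(\kappa t)$, where $t$ is the coefficient of $b_i$ in $\theta b_{i+1}$. Moreover $t=0$ exactly when $F^-$ is stable. If $t=0$, then
$$(T_i\phi)(F)=(q-1)\phi(F)+\phi(F^-),\qquad(T_i\phi)(F^-)=q\phi(F).$$
If $t\neq0$, then $\phi(F^-)=0$ and $(T_i\phi)(F)=\sum_{\kappa\neq0}\psi(\kappa t)\phi(F)=-\phi(F)$. These are the last three lines of \eqref{action}.

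By Theorem \ref{pres}, the $T_i$ and $e_a$ generate $\R_{n,m}$ over $\kk_0$, and their matrices are defined over $\kk_0$. So $\rho$ restricts to a map of $\kk_0$-forms. This map is bijective, because it becomes so after the free extension $\kk_0\subseteq\kk_1$. Extending scalars to $\kk$ completes the proof.
\end{proof}

\begin{cor} If $\kk$ is a field, the simple $\R_{n,m}$-modules are, without repetition, the modules $M_\UU\otimes_{\HH_k}S$ with $S$ a simple $\HH_k$-module. The algebra is semisimple if and only if $[n]_q!\neq0$. The number of $G$-orbits on $\F\times\F\times V^m$ is
$$\sum_{\mu_1\leq m,\ |\mu|\leq n}\binom n{|\mu|}^2(n-|\mu|)!\;d_\mu(q)^2\binom m{\mu_1}_{\!q}\prod_{j\geq1}\binom{\mu_j}{\mu_{j+1}}_{\!q}.$$
\end{cor}
\begin{proof} Use Theorem \ref{matrix} and the fact that $\HH_k$ is semisimple exactly when $[k]_q!\neq0$. The Gaussian binomial coefficients count the towers of shape $\mu$.
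\end{proof}
\begin{exa} For $n=m=2$ the shapes are $\emptyset$, $(1)$, $(1,1)$ and $(2)$, and
$$\R_{2,2}\simeq\HH_2\oplus\Mat_2(\kk)^{q+1}\oplus\kk^{q+1}\oplus\Mat_{q+1}(\kk).$$
Complex irreducible representations of Ariki--Koike algebras with $n=2$ have dimension at most two. So $\R_{2,2}$ is not a quotient of any of them, whatever the level.
\end{exa}

\subsection{The modules $Y_\UU$} Write $Y_\UU$ for $M_\UU$ in the case $n=|\UU|$, regarded as a left $\HH_{|\UU|}$-module. For general $n$, the image of $e^{(k)}_0$ on $M_\UU$ is spanned by the paths whose word begins with $\infty^k$ (we set $e^{(0)}_0=1$). Thus
\begin{equation}\label{corner}
e^{(k)}_0M_\UU\simeq\HH_k\boxtimes Y_\UU\ \text{ over }\HH_k\otimes\HH_{n-k},\qquad e^{(i)}_0M_\UU=0\ \text{ for }i>k.
\end{equation}
\begin{prop}\label{inv} Let $\kk=\CC$, and let $\alpha=(\alpha_1,\ldots,\alpha_l)$ be a composition of $|\UU|$. Then $x_\alpha Y_\UU$ has a basis indexed by the chains of towers $0=\UU^0\subseteq\cdots\subseteq\UU^l=\UU$ such that $|\UU^h|-|\UU^{h-1}|=\alpha_h$ and
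\begin{equation}\label{strip}
U^h_{j+1}\subseteq U^{h-1}_j\qquad\text{for all }h,j\geq1.
\end{equation}
The vector attached to a chain is the sum of the $v_P$ over the paths refining it.
\end{prop}
\begin{proof} The space $x_\alpha Y_\UU$ is the joint $q$-eigenspace of the $T_i$ with $s_i\in S_\alpha$. By \eqref{action}, $\sum\phi(P)v_P$ is in the $q$-eigenspace of $T_i$ exactly when $\phi$ agrees on paths differing only in $P^i$ and vanishes on paths blocked at $i$.

Consider any chain with increments $\alpha$. The paths refining it are connected by changes of a single term $P^i$ with $s_i\in S_\alpha$. To see this, sort the word of each segment into increasing order, which is never blocked. The sorted paths correspond to tuples of complete flags in the spaces $U^h_j/U^{h-1}_j$, and these are connected. So the chain contributes one basis vector if none of its refinements is blocked inside a segment, and none otherwise.

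Condition \eqref{strip} clearly rules out such blocking. Conversely, if there is no blocking, we can sort each segment into decreasing order. The resulting path passes through a tower whose terms in positions $j$ and $j+1$ are $U^{h-1}_j$ and $U^h_{j+1}$. This gives \eqref{strip}.
\end{proof}
\begin{cor}\label{rankone} Let $\UU$ have shape $\mu$, let $\nu\vdash|\mu|$, and let $\kk$ be arbitrary. Then $x_\nu Y_\UU=0$ unless $\nu\trianglelefteq\mu$. The $(P,Q)$ entry of $x_\mu$ on $Y_\UU$ is $1$ if $P$ and $Q$ both have word $1^{\mu_1}2^{\mu_2}\cdots$, and $0$ otherwise.
\end{cor}
\begin{proof} These are statements about integer matrices, so we may take $\kk=\CC$. By \eqref{strip}, $\UU^h$ has at most $h$ nonzero terms. Hence $\nu_1+\cdots+\nu_h\leq\mu_1+\cdots+\mu_h$ whenever $x_\nu Y_\UU\neq0$.

For $\nu=\mu$, the only chain satisfying \eqref{strip} is $\UU^h=(U_1,\ldots,U_h,0,\ldots)$. The element $x_\mu$ preserves the span of the refinements of each chain, so it kills the refinements of all other chains. The refinements of this one are the paths with word $1^{\mu_1}2^{\mu_2}\cdots$. They form the product of the sets of flags in the $U_j$, with the usual Hecke action, and there all entries of $x_\mu$ are $1$.
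\end{proof}

\section{Comparison with the Cyclotomic Hecke Algebra}\label{quot}
\subsection{The kernel of $\varphi$} Let $\Lambda_m$ be the set of bipartitions $(\lambda,\nu)$ of $n$ with $\nu_1\leq m$. The use of a Murphy basis to identify an annihilator has a precedent in H\"arterich's work on tensor space \cite{Ha}.
\begin{thm}\label{main} For all $n\geq1$ and $m\geq0$, and every $\kk$, the kernel of $\varphi:\HH_n(1,0)\to\R_{n,m}$ is $I_n^m$. The elements $\varphi(C^{\ull}_{\st,\tu})$ with $\ull\in\Lambda_m$ form a basis of the image.
\end{thm}
\begin{proof} We first show that $\varphi(y_{m+1})=0$, for which we may take $n=m+1$. Since $\varphi(x_{(n)})$ is the constant function $1$, the value $\varphi(y_n)(F,F',\xi)$ does not depend on $F$. The product $\prod_i(1-L_i)$ is central and is killed by $X$, so $e_0\varphi(y_n)=0$. Thus the value is zero whenever $\xi(F_1)=0$. Such a flag $F$ exists for every $\xi$, because $\dim V>\dim E$. Hence $I^m_n\subseteq\ker\varphi$.

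\begin{lem}\label{straight} Let $q$ be any invertible element of $\kk$. If $\ull=(\lambda,\nu)\notin\Lambda_m$ and $k=|\lambda|$, then $C^{\ull}_{\st,\tu}\in I^m_n+J_{k+1}$. Consequently, the basis elements with shape in $\Lambda_m$ span $\HH_n(1,0)/I^m_n$.
\end{lem}
\begin{proof}[Proof of Lemma] Put $l=m+1\leq\nu_1$ and
$$g=(T_k\cdots T_1)(T_{k+1}\cdots T_2)\cdots(T_{k+l-1}\cdots T_l),$$
with $g=1$ if $k=0$. The braid relations give $gT_ig^{-1}=T_{k+i}$ for $1\leq i<l$, so $u_k$ commutes with $g\HH_lg^{-1}$. Also
$$gXg^{-1}=(T_k\cdots T_1)X(T_k\cdots T_1)^{-1}\in L_{k+1}\HH_n.$$
The difference $y_l-x_{(l)}$ is a combination of words containing $X$, so it lies in $\HH_lX\HH_l(1,0)$. It follows that $u_kg(y_l-x_{(l)})g^{-1}$ lies in the ideal generated by $u_{k+1}$. Therefore
$$u_k\,gx_{(l)}g^{-1}\in I^m_n+J_{k+1}.$$
Now $gx_{(l)}g^{-1}$ is the sum of the $T_w$ over the permutations of $\{k+1,\ldots,k+l\}$, and so it is a left factor of $x_{\ull}$. Hence $x_{\ull}u_k=u_kx_{\ull}\in I^m_n+J_{k+1}$, which proves the first assertion. The second follows by descending induction on $k$.
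\end{proof}

It remains to prove that the $\varphi(C^{\ull}_{\st,\tu})$ with $\ull\in\Lambda_m$ are linearly independent. We need two formulas.

Let $z_k\in\HH_k$ be the image of $u_k$ under $X\mapsto1$. It is central and invertible. On the support of $T_k\cdots T_1$ we have $F_{k+1}=F_k+F'_1$, so $e^{(k)}_0T_k\cdots T_1e_0=e^{(k+1)}_0T_k\cdots T_1$. By induction,
\begin{equation}\label{uk}
\varphi(u_k)=z_ke^{(k)}_0.
\end{equation}
Next, let $\iota(P)$ be the number of pairs $h<i$ with $r_h<r_i$ in the word of $P$, and let $\Delta$ be the diagonal matrix with entries $q^{\iota(P)}$. Write $^\dagger$ for transposition combined with $^\star$ on the entries. Then
\begin{equation}\label{adj}
\rho_\UU(f^\star)=\Delta^{-1}\rho_\UU(f)^\dagger\Delta,
\end{equation}
since both sides are anti-homomorphisms and they agree on the generators by Theorem \ref{matrix}.

Suppose that there is a nontrivial linear relation. Among the shapes $(\lambda,\nu)$ occurring in it, let $k$ be the least value of $|\lambda|$. Among the second components occurring with $|\lambda|=k$, let $\mu$ be minimal for dominance. Since $\mu_1\leq m$, there is a tower $\UU$ of shape $\mu$. By \eqref{uk}, \eqref{corner} and Corollary \ref{rankone}, $\rho_\UU$ kills every term of the relation whose second component is not $\mu$.

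Let $r^0=\infty^k1^{\mu_1}2^{\mu_2}\cdots$. Let $\WW$ be the set of its rearrangements in which every initial segment has at least as many letters $j$ as $j+1$, for all finite $j$. These are exactly the words of paths to $\UU$: to realize a word, take all the $P^i_j$ from one complete flag of $E$ containing the $U_j$. For $r\in\WW$, let $w_r$ be the shortest permutation carrying $r^0$ to $r$. Put
$$\vv=\sum_{P\text{ of word }r^0}v_P,\qquad\vv_r=T_{w_r}\vv.$$

\begin{lem}\label{tri} The coordinate of $\vv_r$ at any path with word $r$ is a power of $q$. Its coordinate at a path with word $r'\neq r$ is zero unless $\ell(w_{r'})<\ell(w_r)$.
\end{lem}
\begin{proof}[Proof of Lemma] We use induction on $\ell(w_r)$. If $r\neq r^0$, there is an $i$ with either $r_i<r_{i+1}=\infty$ or $\infty>r_i>r_{i+1}$. Then $s_ir\in\WW$, $\ell(w_{s_ir})=\ell(w_r)-1$, and $\vv_r=T_i\vv_{s_ir}$.

By \eqref{action}, $T_i$ either keeps the word of a path or exchanges its letters in positions $i$ and $i+1$. So a word $r'$ with $\ell(w_{r'})\geq\ell(w_r)$ can only arise from paths with word $s_ir$, and then $r'=r$. A path $P$ with word $r$ is not blocked at $i$. The only contribution to its coordinate comes from $s_iP$, with the factor $1$ or $q$.
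\end{proof}

A standard bitableau $\st$ of shape $(\lambda,\mu)$ is equivalent to a pair $(r,\bar\st)$, with $r\in\WW$ and $\bar\st$ a standard tableau of shape $\lambda$. Here $r_i=\infty$ if $i$ is in the first tableau, $r_i=j$ if $i$ is in row $j$ of the second, and $\bar\st$ is the first tableau renumbered by $1,\ldots,k$. We have $T_{d(\st)}=T_{w_r}T_{d(\bar\st)}$. So the terms with second component $\mu$ add up to the image under $\varphi$ of
$$\sum_{r,r'\in\WW}T_{w_r}\,h_{rr'}\,x_{(1^k,\mu)}\,u_k\,T_{w_{r'}}^\star,$$
where the coefficients of those terms are the coordinates of the $h_{rr'}\in\HH_k$ in the Murphy basis.

Regard elements of $M_\UU$ as columns. By \eqref{uk}, \eqref{corner} and Corollary \ref{rankone}, the matrix of $h_{rr'}x_{(1^k,\mu)}u_k$ is $\vv\,h_{rr'}z_k\,\vv^\dagger$. Applying \eqref{adj} and cancelling $\Delta$ and a power of $q$, we obtain
$$\sum_{r,r'\in\WW}\vv_r\,h_{rr'}z_k\,\vv_{r'}^\dagger=0.$$
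Choose one path for each word in $\WW$, and let $B$ be the square matrix of coordinates of the $\vv_r$ at these paths. Then $B\,(h_{rr'}z_k)\,B^\dagger=0$. By Lemma \ref{tri}, $B$ is triangular with powers of $q$ on the diagonal, hence invertible. So all the $h_{rr'}$ vanish, contrary to the choice of $\mu$.

Thus a spanning family of $\HH_n(1,0)/I^m_n$ has linearly independent image, and both assertions follow.
\end{proof}
\begin{rem} For $m=1$, Theorem \ref{main} and Corollary \ref{phi} give $\R_{n,1}\simeq\HH_n(1,0)/(y_2)$, which by Example \ref{ytwo} is the isomorphism of \cite{Ro}. For $m\geq n$, they realize the whole of $\HH_n(1,0)$ inside a convolution algebra.
\end{rem}

\subsection{Restriction of irreducible representations} Let $\kk=\CC$. The irreducible $\R_{n,m}$-modules are $M^{\lambda,\UU}=M_\UU\otimes_{\HH_k}V^\lambda$, with $\lambda\vdash k=n-|\UU|$. We write $\mu^t$ for the transposed partition and $K_{\nu\mu}(q)$ for the Kostka--Foulkes polynomial.
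\begin{thm} If $\UU$ has shape $\mu$, then as $\HH_n(1,0)$-modules
$$M^{\lambda,\UU}\simeq\bigoplus_{\nu\vdash|\mu|}\big(M^{(\lambda,\nu)}\big)^{\oplus K_{\nu^t\mu^t}(q)}.$$
\end{thm}
\begin{proof} In a chain satisfying \eqref{strip}, each $U^{h-1}_j$ is chosen freely between $U^h_{j+1}$ and $U^h_j$. So Proposition \ref{inv} gives
$$\dim x_\alpha Y_\UU=\sum\prod_{h,j}\binom{\mu^h_j-\mu^h_{j+1}}{\mu^h_j-\mu^{h-1}_j}_{\!q},$$
summed over the sequences $\emptyset=\mu^0\subseteq\cdots\subseteq\mu^l=\mu$ in which $\mu^h/\mu^{h-1}$ is a horizontal strip of size $\alpha_h$. By the tableau formula \cite[VI (7.13$'$)]{Ma}, this is the coefficient of the monomial with exponent $\alpha$ in the Macdonald function $P_\mu(q,0)$. (Karp and Thomas \cite{KT} express the same coefficients through flags compatible with a nilpotent map.)

By \cite[VI (5.1) and III.6]{Ma} we have $P_\mu(q,0)=\sum_\nu K_{\nu^t\mu^t}(q)s_\nu$. By Young's rule, $\dim x_\alpha V^\nu$ is the coefficient of the same monomial in $s_\nu$. Hence $V^\nu$ occurs in $Y_\UU$ with multiplicity $K_{\nu^t\mu^t}(q)$.

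By \eqref{uk} and \eqref{corner}, $u_i$ kills $M^{\lambda,\UU}$ for $i>k$, and $u_kM^{\lambda,\UU}\simeq V^\lambda\boxtimes Y_\UU$. By Section \ref{semi}, no constituent has first component of size greater than $k$, and those of size $k$ are as stated. Their total dimension is $\binom nk\dim V^\lambda\dim Y_\UU=\dim M^{\lambda,\UU}$, so there are no others.
\end{proof}

\section{Cellular Structure}\label{cell}
\begin{prop} The algebra $\R_{n,m}$ is cellular with respect to the anti-involution exchanging the two flags.
\end{prop}
\begin{proof} In each summand of Theorem \ref{matrix}, take the matrices whose only nonzero entry, in position $(P,Q)$, is $q^{\iota(Q)}T_{d(\st)}x_\lambda T_{d(\tu)}^\star$. By \eqref{adj}, the anti-involution exchanges the labels $(P,\st)$ and $(Q,\tu)$. The multiplication axiom is inherited from the Murphy basis.
\end{proof}
The quotients $\HH_n(1,0)/I^m_n$ make sense for any value of the parameter, and our last result holds in that generality. Write $\bar C^{\ull}_{\st,\tu}$ for the image of $C^{\ull}_{\st,\tu}$.
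\begin{thm}\label{cellthm} Let $q$ be any invertible element of a commutative ring $\kk$, and let $m\geq0$.
\begin{itemize}
\item[(i)] The $\bar C^{\ull}_{\st,\tu}$ with $\ull\in\Lambda_m$ form a cellular basis of $\HH_n(1,0)/I^m_n$ for the dominance order.
\item[(ii)] If $\ull\notin\Lambda_m$, then $\bar C^{\ull}_{\st,\tu}$ is a linear combination of elements of this basis whose shapes strictly dominate $\ull$.
\end{itemize}
\end{thm}
\begin{proof} By base change it suffices to work over $\ZZ[\q,\q^{-1}]$, with $q=\q$ an indeterminate. The elements in (i) span by Lemma \ref{straight}. By Theorem \ref{main} over $\QQ$, the coefficients of a linear relation among them vanish at every prime power, so they are zero. Thus we have a basis.

Since coordinates in a basis are unique, we may prove (ii) over $\QQ(\q)$. There $\HH_n(1,0)$ is semisimple, so its two-sided ideals form a distributive lattice. Let $\ull=(\lambda,\nu)\notin\Lambda_m$ and $k=|\lambda|$, and let $A$ be the ideal spanned by the basis elements of shape $\trianglerighteq\ull$. By Lemma \ref{straight},
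$$C^{\ull}_{\st,\tu}\in A\cap(I^m_n+J_{k+1})=(A\cap I^m_n)+(A\cap J_{k+1}).$$
The ideal $A\cap J_{k+1}$ is spanned by basis elements whose shapes strictly dominate $\ull$. Repeating the argument for those shapes outside $\Lambda_m$ gives (ii).

Finally, $y_{m+1}^\star=y_{m+1}$, so $^\star$ descends to the quotient. By (ii), the congruences of Theorem \ref{djm} descend to congruences involving only shapes in $\Lambda_m$, as anticipated in \cite[Section 7]{Ro}. This proves (i).
\end{proof}
\begin{cor} Conjectures 7.5 and 7.6 of \cite{Ro} hold for all $n$ and all $q\in\CC^\times$.
\end{cor}
\begin{proof} The change of generators in \cite[Lemmas 4.13 and 4.14]{Ro} divides only by $q$. By Example \ref{ytwo}, it identifies the mirabolic Hecke algebra at any $q\in\CC^\times$ with $\HH_n(1,0)/I^1_n$. The set $\Lambda_1$ consists of the bipartitions whose second component has at most one column. So the two conjectures are parts (i) and (ii) of Theorem \ref{cellthm} for $m=1$.
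\end{proof}

\begin{thebibliography}{CLWY}
\bibitem[Ar]{Ar} S. Ariki: \emph{On the semi-simplicity of the Hecke algebra of $(\ZZ/r\ZZ)\wr S_n$}, J. Algebra \textbf{169} (1994), 216--225.
\bibitem[AK]{AK} S. Ariki, K. Koike: \emph{A Hecke algebra of $(\ZZ/r\ZZ)\wr S_n$ and construction of its irreducible representations}, Adv. Math. \textbf{106} (1994), 216--243.
\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky: \emph{Representations of the group $\gl(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no. 3, 1--68.
\bibitem[CLWY]{CLWY} J. Chen, Y. Liu, J. Wan, X. Yu: \emph{Cellular bases of mirabolic Hecke algebras}, arXiv:2610.25268.
\bibitem[DJM]{DJM} R. Dipper, G. James, A. Mathas: \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998), 385--416.
\bibitem[FLMZ]{FLMZ} Z. Fan, M. Liu, H. Ma, Z. Zhang: \emph{A new realization of mirabolic Hecke algebra}, arXiv:2612.10193.
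\bibitem[GL]{GL} J. J. Graham, G. I. Lehrer: \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.
\bibitem[HR]{HR} T. Halverson, A. Ram: \emph{$q$-rook monoid algebras, Hecke algebras, and Schur--Weyl duality}, Zap. Nauchn. Sem. POMI \textbf{283} (2001), 224--250.
\bibitem[H\"a]{Ha} M. H\"arterich: \emph{Murphy bases of generalized Temperley--Lieb algebras}, Arch. Math. \textbf{72} (1999), 337--345.
\bibitem[KT]{KT} S. N. Karp, H. Thomas: \emph{$q$-Whittaker functions, finite fields, and Jordan forms}, arXiv:2207.12590.
\bibitem[Ka]{Ka} N. Kawanaka: \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. \textbf{6} (1985), 175--206.
\bibitem[Ma]{Ma} I. G. Macdonald: \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Mu]{Mu} G. E. Murphy: \emph{The representations of Hecke algebras of type $A_n$}, J. Algebra \textbf{173} (1995), 97--121.
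\bibitem[Pa]{Pa} R. Paget: \emph{Representation theory of $q$-rook monoid algebras}, J. Algebraic Combin. \textbf{24} (2006), 239--252.
\bibitem[Ro]{Ro} D. Rosso: \emph{The mirabolic Hecke algebra}, J. Algebra \textbf{405} (2014), 179--212. Numbering as in arXiv:1310.3878.
\bibitem[Si]{Si} E. A. Siegel: \emph{The representations of a Hecke algebra of the affine group over a finite field}, J. Algebra \textbf{159} (1993), 515--539.
\bibitem[So]{So} L. Solomon: \emph{The affine group. I. Bruhat decomposition}, J. Algebra \textbf{20} (1972), 512--539.
\bibitem[T]{T} R. Travkin: \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. (N.S.) \textbf{14} (2009), 727--758.
\bibitem[W]{W} J. Wan: \emph{Mirabolic Hecke algebras, Schur--Weyl duality and Frobenius character formulas}, arXiv:2603.00603.
\bibitem[Z]{Z} A. V. Zelevinsky: \emph{Representations of finite classical groups. A Hopf algebra approach}, Lecture Notes in Math. \textbf{869}, Springer, 1981.
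\end{thebibliography}
\end{document}
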